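\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\DeclareMathOperator*{\E}{\mathbb{E}}
\let\Pr\relax
\DeclareMathOperator*{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sr}{\tilde{r}}
\newcommand{\spn}{\mathrm{span}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Approximate matrix product in terms of stable rank,\\ by averaging projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen, Nelson and Woodruff proved that a moment bound for embedding subspaces of dimension $2k$ implies spectral norm approximate matrix multiplication (AMM) for matrices of stable rank $k$. In particular, $O(\sr/\eps^2)$ subgaussian rows suffice for matrices of stable rank $\sr$. We give a short proof of their theorem, with a slightly stronger conclusion. If $\|A\|\le 1$ and $\|A\|_F^2\le k$, then $AA^T$ is an average of orthogonal projections of rank at most $k$. The squared error of a sketch is convex in $AA^T$ and in $BB^T$, so Jensen's inequality reduces the theorem to its hypothesis.

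The same inequality, applied to a different average, gives their deterministic criterion for AMM. We also show, by a separate short argument, that the moment hypothesis can be dropped at the price of constant factors.
\end{abstract}

\section{Introduction}

In approximate matrix multiplication (AMM), two matrices $A,B$ with $n$ rows are compressed by a random $\Pi\in\R^{m\times n}$, and $(\Pi A)^T(\Pi B)$ is used as an estimate of $A^TB$. We are concerned with how small $m$ can be if we require
\begin{equation}\label{eq:op}
\|(\Pi A)^T(\Pi B)-A^TB\|\le \eps\|A\|\|B\| ,
\end{equation}
where $\|\cdot\|$ is the operator norm. The basic tool is the subspace embedding of Sarl\'os \cite{Sarlos06}.

\begin{definition}
The \emph{distortion} of $\Pi$ on a subspace $E\subseteq\R^n$ is $\Delta(E)=\|(\Pi U)^T(\Pi U)-I\|$, where the columns of $U$ are an orthonormal basis of $E$. A distribution over $\Pi$ is an \emph{$(\eps,\delta,d)$-oblivious subspace embedding (OSE)} if $\Pr(\Delta(E)>\eps)<\delta$ for every $E$ of dimension at most $d$. It has \emph{$(\eps,\delta,d,\ell)$-OSE moments} if $\E\Delta(E)^\ell<\eps^\ell\delta$ for every such $E$.
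\end{definition}

Embedding the span of the columns of $A$ and $B$ gives \eqref{eq:op}, with $m$ depending on the ranks. Magen and Zouzias \cite{MZ11} showed that rank can be replaced by \emph{stable rank}, $\|A\|_F^2/\|A\|^2$. With $\sr$ the larger of the two stable ranks, their dimension-free bound for sign matrices was $m=O(\sr/\eps^4)$. Kyrillidis, Vlachos and Zouzias \cite{KVZ14} obtained quadratic dependence on $1/\eps$, but in terms of the larger nuclear rank. Cohen, Nelson and Woodruff \cite{CNW16} reached $m=O(\sr/\eps^2)$, which matches the lower bound of \cite{NN14}. They worked with the following guarantee. Throughout, $k$ is a positive integer.

\begin{definition}
A distribution over $\Pi$ satisfies \emph{$(k,\eps,\delta)$-AMM} if, for all fixed $A,B$,
\[
\Pr\left(\|(\Pi A)^T(\Pi B)-A^TB\|>\eps\sqrt{\left(\|A\|^2+\frac{\|A\|_F^2}{k}\right)\left(\|B\|^2+\frac{\|B\|_F^2}{k}\right)}\right)<\delta .
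\]
\end{definition}

Their main theorem \cite[Theorem 1]{CNW16} states that $(\eps,\delta,2k,\ell)$-OSE moments, for any $\ell\ge2$, imply $(k,\eps,\delta)$-AMM. It is inspired by the Frobenius norm result of Kane and Nelson \cite{KN14}. The proof sorts the singular vectors, cuts them into blocks of size $k$, and bounds the norm of each block by the Frobenius norm of the preceding one. It then dominates the error by the matrix of norms of its blocks, passes to the Frobenius norm of that matrix, and sums with Minkowski's inequality. We know of no later proof of the general statement, and recent work such as \cite{CD26} invokes it in its original form. For subgaussian maps, bounds of this kind also follow from chaining \cite{KL17,LMPV17}, but those arguments rely on the distribution of $\Pi$.

\paragraph{Our main contribution:} We prove the theorem from one exact identity, $AA^T=\E P$ for a random projection $P$ of rank at most $k$, together with convexity. No blocks are formed and no sum has to be estimated. The whole proof consists of Lemma~\ref{lem:avg} and the two paragraphs following Theorem~\ref{thm:moment}. Since the identity loses nothing, the sum $\|A\|^2+\|A\|_F^2/k$ improves to the maximum of its two terms. When both stable ranks equal $k$, this halves the error bound.

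Two further results are not needed for the main theorem. Section~\ref{sec:det} derives the deterministic criterion \cite[Theorem 2]{CNW16} from the same lemma. Section~\ref{sec:tail} shows that every $(\eps,\delta,2k)$-OSE satisfies $(k,2\eps,81\delta)$-AMM, whether or not a moment bound is available.

The ingredients are classical. The description of the convex hull of the rank-$k$ projections can be found in \cite{FW71,OW92}, and it has been used to round matrices to projections in online PCA \cite{WK08}. We realize the average by Madow's systematic sampling \cite{Madow49}. Transferring moment bounds by Jensen's inequality goes back at least to Hoeffding \cite{Hoeffding63}. The step we add is to view the AMM error as a separately convex function of $AA^T$ and $BB^T$, so that these facts apply.

\subsection{Preliminaries and notation}

We write
\[
M=\Pi^T\Pi-I,\qquad \rho(A)=\max\{\|A\|,\ \|A\|_F/\sqrt k\}.
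\]
The error matrix is then $(\Pi A)^T(\Pi B)-A^TB=A^TMB$, and $\rho(A)^2\le\|A\|^2+\|A\|_F^2/k$. All projections are orthogonal, $P_E$ is the projection onto $E$, and $\spn\{X,Y\}$ is the span of the columns of $X$ and $Y$.

We have $\Delta(E)=\|P_EMP_E\|$, which is monotone in $E$. (So for $d\le n$, ``at most $d$'' and ``exactly $d$'' give the same Definition 1.) If the columns of $X$ and $Y$ lie in $E$, then
\begin{equation}\label{eq:rank}
\|X^TMY\|=\|X^T(P_EMP_E)Y\|\le\Delta(E)\,\|X\|\|Y\| .
\end{equation}

\section{Analysis by averaging projections}

Both criteria for AMM come from the following lemma.

\begin{lemma}\label{lem:avg}
Let $P,Q$ be independent random projections, taking finitely many values, with $\E P=AA^T$ and $\E Q=BB^T$. Then for every fixed $M\in\R^{n\times n}$,
\[
\|A^TMB\|^2\le\E_{P,Q}\|PMQ\|^2 .
\]
\end{lemma}
\begin{proof}
For any matrix $N$ with $n$ rows, the triangle inequality gives
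\[
\|A^TN\|^2=\|N^TAA^TN\|=\|\E N^TPN\|\le\E\|N^TPN\|=\E\|PN\|^2 .
\]
Taking $N=MB$ yields $\|A^TMB\|^2\le\E_P\|PMB\|^2$. For each value of $P$, the same inequality for $B$ and $Q$, with $N=M^TP$, yields $\|PMB\|^2\le\E_Q\|PMQ\|^2$.
\end{proof}

\subsection{AMM from OSE moments}\label{sec:moment}

\begin{theorem}\label{thm:moment}
Suppose $\Pi$ has $(\eps,\delta,2k,\ell)$-OSE moments for some $\ell\ge2$. Then for all nonzero $A,B$ with $n$ rows,
\[
\E_\Pi\|(\Pi A)^T(\Pi B)-A^TB\|^\ell<\big(\eps\,\rho(A)\rho(B)\big)^\ell\,\delta .
\]
Hence the error exceeds $\eps\,\rho(A)\rho(B)$ with probability less than $\delta$, and $\Pi$ satisfies $(k,\eps,\delta)$-AMM.
\end{theorem}
\begin{proof}
Scale so that $\rho(A)=\rho(B)=1$. Then $AA^T=\sum_i\lambda_iu_iu_i^T$ with the $u_i$ orthonormal, $0\le\lambda_i\le1$ and $\sum_i\lambda_i\le k$. Place disjoint half-open intervals of lengths $\lambda_i$ end to end in $[0,k)$, and draw $\theta$ uniformly from $[0,1)$. Let $P$ be the sum of $u_iu_i^T$ over those $i$ whose interval contains one of the points $\theta,\theta+1,\dots,\theta+k-1$. Then $P$ is a projection of rank at most $k$. Since $\lambda_i\le1$, the $i$th interval is hit with probability exactly $\lambda_i$, so $\E P=AA^T$. Construct $Q$ from $B$ in the same way, with $P,Q,\Pi$ independent.

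For each fixed $\Pi$, Lemma~\ref{lem:avg}, Jensen's inequality (as $\ell\ge2$) and \eqref{eq:rank} give
\[
\|A^TMB\|^\ell\le\Big(\E_{P,Q}\|PMQ\|^2\Big)^{\ell/2}\le\E_{P,Q}\|PMQ\|^\ell\le\E_{P,Q}\Delta(\spn\{P,Q\})^\ell .
\]
The right side is a finite average over subspaces of dimension at most $2k$, so its expectation over $\Pi$ is less than $\eps^\ell\delta$. The probability bound follows by Markov's inequality.
\end{proof}

\paragraph{Subgaussian maps:} The optimal row count now follows from the standard estimate for a single subspace, just as in \cite{CNW16}.

\begin{corollary}
Let $\eps,\delta\in(0,1/2)$ and let $A,B$ have stable rank at most $\sr$. Let $\sqrt m\,\Pi$ have independent entries of mean $0$, variance $1$ and subgaussian norm at most $K$. If $m\ge C_K(\sr+\log(1/\delta))/\eps^2$, where $C_K$ depends only on $K$, then \eqref{eq:op} holds with probability at least $1-\delta$.
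\end{corollary}
\begin{proof}
Take $k=\lceil\sr\rceil$, so that $\rho(A)=\|A\|$ and $\rho(B)=\|B\|$. By Appendix~\ref{app}, $\Pi$ has $(\eps,\delta,2k,\ell)$-OSE moments for some $\ell\ge2$. Apply Theorem~\ref{thm:moment}.
\end{proof}

\paragraph{Other maps:} Theorem~\ref{thm:moment} has the same hypothesis as \cite[Theorem 1]{CNW16}. The consequences drawn there for the subsampled randomized Hadamard transform and for sparse embeddings therefore carry over unchanged.

\subsection{AMM from deterministic conditions}\label{sec:det}

The proof above gave the vector $u_i$ an interval of length $\lambda_i$ and placed these intervals end to end. If instead they all start at $0$, the resulting projections are nested, and Lemma~\ref{lem:avg} gives a criterion for a single fixed $\Pi$.

Assume $\rho(A),\rho(B)\le1$. Let $A_w$ and $B_{w'}$ be the truncations of the SVDs to $w$ and $w'$ nonzero terms, with tails $A_{\bar w}=A-A_w$ and $B_{\bar w'}=B-B_{w'}$. For $i\ge1$, let $E_i$ be spanned by those left singular vectors of $A_w$ and $B_{w'}$ that are among the top $k$ of their matrix or have squared singular value at least $2^{-i}$. Put $s_i=\dim E_i$. For all large $i$ we have $E_i=\spn\{A_w,B_{w'}\}$.

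\begin{theorem}\label{thm:det}
Let $0<\eta\le1$, and suppose that
\begin{enumerate}
\item[(1)] $\Delta(E_i)\le\min\{1,\ \eta\sqrt{1+s_i/k}\}$ for every $i\ge1$;
\item[(2)] $A_{\bar w}$, $B_{\bar w'}$, $\Pi A_{\bar w}$ and $\Pi B_{\bar w'}$ all have norm at most $\eta$.
\end{enumerate}
Then $\|(\Pi A)^T(\Pi B)-A^TB\|\le11\eta$.
\end{theorem}
\begin{proof}
Draw $\theta,\theta'$ independently and uniformly from $(0,1]$. Let $P$ project onto the left singular vectors of $A_w$ with squared singular value at least $\theta$, and define $Q$ likewise from $B_{w'}$ and $\theta'$. Then $\E P=A_wA_w^T$ and $\E Q=B_{w'}B_{w'}^T$. The event $\min\{\theta,\theta'\}\in(2^{-i},2^{1-i}]$ has probability at most $2\cdot2^{-i}$, and on it both ranges lie in $E_i$. By Lemma~\ref{lem:avg}, \eqref{eq:rank} and (1),
\[
\|A_w^TMB_{w'}\|^2\le2\sum_{i\ge1}2^{-i}\Delta(E_i)^2\le2\eta^2\Big(1+\frac1k\sum_{i\ge1}2^{-i}s_i\Big).
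\]
We count the last sum as in \cite[Lemma 3]{CNW16}. The top vectors contribute at most $2k$ in all. Any other vector, with squared singular value $\lambda$, contributes at most $\sum_{i:\,2^{-i}\le\lambda}2^{-i}\le2\lambda$. The sum is thus at most $2k+2\|A\|_F^2+2\|B\|_F^2\le6k$, and $\|A_w^TMB_{w'}\|\le\sqrt{14}\,\eta$.

For the three terms of $A^TMB$ that involve a tail, use $\|X^TMY\|\le\|\Pi X\|\|\Pi Y\|+\|X\|\|Y\|$. Condition (1) for large $i$ gives $\|\Pi A_w\|,\|\Pi B_{w'}\|\le\sqrt2$. By (2), these terms total at most $2(\sqrt2+1)\eta+2\eta^2$. Finally, $\sqrt{14}+2(\sqrt2+1)+2<11$.
\end{proof}

\begin{remark}
This contains \cite[Theorem 2]{CNW16}, where the chain of subspaces is read, as in the proof given there, as continuing until it reaches $\spn\{A_w,B_{w'}\}$. In that theorem the tails have norm at most $\eps/C'$ and the sketched tails have norm at most $\eps/C$. Its embedding condition gives $\Delta(E_i)\le\eps/C$ if $w+w'\le k$, and $\Delta(E_i)\le\min\{1/2,\eps\sqrt{2s_i/k}\}/C$ otherwise. So (1) and (2) hold with $\eta=\max\{\sqrt2\,\eps/C,\ \eps/C'\}$, and for $\eps<1$ and $C,C'\ge16$ the error is at most $\eps$.
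\end{remark}

\section{Stable rank without moments}\label{sec:tail}

A tail bound cannot be averaged in the way a moment bound can. To work from a tail bound, we compress $A$ and $B$ to $k$ columns in a way that retains a constant fraction of the error with constant probability. The compression is a CountSketch \cite{CCF04} with a fixed hash function. Its variance calculation is that of \cite{AMS99}, and the bound on its norm is the comparison of consecutive blocks from \cite{CNW16}.

\begin{theorem}\label{thm:tail}
Every $(\eps,\delta,2k)$-OSE satisfies $(k,2\eps,81\delta)$-AMM.
\end{theorem}
\begin{proof}
Put $\alpha^2=\|A\|^2+\|A\|_F^2/k$ and $\beta^2=\|B\|^2+\|B\|_F^2/k$. After multiplying on the right by an orthogonal matrix, we may assume that the columns $a_1,a_2,\dots$ of $A$ are orthogonal with nonincreasing norms, and likewise for $B$. Let $G$ have $k$ columns and one row for each $a_i$. The only nonzero entry of row $i$ is an independent random sign $\sigma_i$, in the column congruent to $i$ modulo $k$. The columns of $AG$ are orthogonal and the first is the longest, so
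\[
\|AG\|^2=\|a_1\|^2+\|a_{k+1}\|^2+\|a_{2k+1}\|^2+\cdots\le\alpha^2 .
\]
Here each term $\|a_{jk+1}\|^2$ with $j\ge1$ is bounded by the mean squared norm of the $k$ columns preceding it. Construct $H$ from $B$ in the same way, with $G,H,\Pi$ independent, so that $\|BH\|\le\beta$.

For a unit vector $x$, the variable
\[
\|G^Tx\|^2=1+2\sum_{i<j,\ i\equiv j\ (\mathrm{mod}\ k)}\sigma_i\sigma_jx_ix_j
\]
has mean $1$ and variance at most $2$. By Cantelli's inequality it exceeds $1/2$ with probability at least $1-2/(2+1/4)=1/9$. Taking $x$ to be a top left singular vector of a fixed matrix $N$, we find that $\|G^TN\|\ge\|N\|\,\|G^Tx\|\ge\|N\|/\sqrt2$ with probability at least $1/9$. Condition on $G$ and repeat this with $H$ and $N^TG$. It follows that $\|G^TNH\|\ge\|N\|/2$ with probability at least $1/81$. Applying this to $N=A^TMB$ for each fixed $\Pi$, and then using \eqref{eq:rank},
\[
\frac1{81}\Pr\big(\|A^TMB\|>2\eps\alpha\beta\big)\le\Pr\big(\|(AG)^TM(BH)\|>\eps\alpha\beta\big)\le\Pr\big(\Delta(\spn\{AG,BH\})>\eps\big).
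\]
The last subspace has dimension at most $2k$ and is independent of $\Pi$, so the right side is less than $\delta$.
\end{proof}

An OSE theorem can therefore be converted to AMM from its statement alone, without checking whether its proof bounds moments.

\appendix

\section{OSE moments of subgaussian matrices}\label{app}

We record the standard estimate used in Corollary 1. It concerns a single subspace and does not involve stable rank. All constants here depend only on $K$.

Let $U\in\R^{n\times d}$ have orthonormal columns spanning $E$. The rows of $\sqrt m\,\Pi U$ are independent, isotropic and $O(K)$-subgaussian. By \cite[Theorem 5.39 and Remark 5.40]{Ver12}, for every $t\ge0$,
\[
\Pr\big(\Delta(E)>\max\{\gamma,\gamma^2\}\big)\le2e^{-ct^2},\qquad\text{where }\gamma=\frac{C\sqrt d+t}{\sqrt m}.
\]
Integrating this tail gives, for every $\ell\ge1$,
\[
\big(\E\Delta(E)^\ell\big)^{1/\ell}\le C'\left(\sqrt{\frac{d+\ell}{m}}+\frac{d+\ell}{m}\right).
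\]
Take $\ell=\max\{2,\ln(1/\delta)\}$, so that $\delta^{1/\ell}\ge1/e$. If $d\le2k$ and $m$ is at least a sufficiently large multiple of $(k+\log(1/\delta))/\eps^2$, the right side is less than $\eps/e\le\eps\delta^{1/\ell}$. Thus $\Pi$ has $(\eps,\delta,2k,\ell)$-OSE moments.

\end{document}
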